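\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}

\newcommand{\mc}{\textit{mon-crossing}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\row}{\operatorname{row}}

\title{An Elementary Proof of the Round Lower Bound\\ for Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei and Nisan proved that two players who exchange $t$-bit messages need
$\Omega(\log m/\log t)$ rounds to find where two monotone sequences of length $m$ cross. They
deduced nearly logarithmic round lower bounds for equitable and perfect cake cutting. Their proof
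relies on an information-theoretic round elimination lemma. We give a short, self-contained proof
that uses only counting and the tail bound for independent coin flips. It also raises their bound
on the message length of $r$-round protocols from $\Omega(m^{1/r}/r^4)$ to $\Omega(m^{1/r}/r)$.
\end{abstract}

\section{Introduction}

People who share a resource and value its parts differently have to talk before they can divide it
fairly. In the cake cutting model of Steinhaus \cite{Ste48}, the resource is the interval $[0,1]$
and each player privately holds a probability measure on it. The length of the conversation depends
on the kind of fairness that is sought. Two players can avoid envy with one cut and one choice. If
they want to be equally satisfied (an \emph{equitable} allocation), or to agree that each piece is
worth one half (a \emph{perfect} allocation), the classical procedures use moving knives.

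Br\^anzei and Nisan \cite{BN17} showed that this difference is inherent. When messages are short,
approximate envy-freeness takes a constant number of rounds, whereas the other two notions do not.
Their proof embeds many instances of a search problem into a single larger instance, and then
repeatedly applies the round elimination lemma in the strong form due to Sen and Venkatesh
\cite{SV08}. Most of the work is in that lemma, which is proved using mutual information, the
average encoding theorem \cite{KNTZ01}, and the minimax theorem. Distributional versions of the
lemma avoid minimax, but still go through mutual information and Pinsker's inequality (see, e.g.,
\cite{BLP15}). Assadi, Karpov, and Zhang \cite{AKZ19} later obtained an $\Omega(m^{1/r}/r^2)$
communication bound for a variant of the search problem with convexity constraints, also by
information theory.

The original round elimination lemma of Miltersen, Nisan, Safra, and Wigderson \cite{MNSW98} has a
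combinatorial proof, but it is too weak for this purpose. The error grows so quickly that it has to
be reduced by repetition after every round. This lengthens the messages by a factor $2^{\Theta(r)}$
over $r$ rounds, and the argument stops at about $\sqrt{\log m}$ rounds. In this paper we show that
a short counting argument, with the error reduced only once, gives the full result.

\subsection{Our Results}

The search problem behind the cake cutting bounds is the following.

\begin{definition}[\cite{BN17}]
In $\mc(m)$, Alice holds integers $0=x_0\le x_1\le\cdots\le x_m=m$ and Bob holds integers
$m=y_0\ge y_1\ge\cdots\ge y_m=0$. A solution is an index $i\in\{1,\ldots,m\}$ with
$x_{i-1}\le y_{i-1}$ and $x_i\ge y_i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $r,t\ge1$. If a deterministic or randomized protocol solves $\mc(m)$ in $r$ rounds of $t$ bits
each, then
\[
m<2\,(4000\,rt)^r .
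\]
In particular $t=\Omega(m^{1/r}/r)$, and for $\log m\le t\le m$ the problem requires
$\Omega(\log m/\log t)$ rounds.
\end{theorem}

\begin{corollary}\label{cor:cake}
With $\mathrm{polylog}(\epsilon^{-1})$ bits per round, two players need
$\Omega(\log\epsilon^{-1}/\log\log\epsilon^{-1})$ rounds to find a connected $\epsilon$-equitable
allocation, even using randomization. The same holds for an $\epsilon$-perfect allocation with two
cuts.
\end{corollary}

The round bound in the theorem, together with the corollary, is the main result of
\cite{BN17}.\footnote{The abstract of \cite{BN17} mentions equitable allocations for any number of
players. The lower bound stated and proved there is for two players, as it is here.}

The idea of our proof is to ask for very little error. The hard instances have unique solutions, so
$O(r)$ parallel repetitions bring the error down to $2^{-8r}$ without adding a round. It is
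therefore enough to show that every deterministic protocol fails on an \emph{exponentially small}
fraction of the inputs. The induction may now lose a constant factor in every round, and so it never
has to show that two distributions are close. It needs only the fact that a short message cannot
rule out half of the possible values in many coordinates at once. To make use of this fact, we prove
that the failures occur inside every rectangle of constant density (Lemma~\ref{lem:core}).

Several ingredients come from earlier work. The hard instances are those of pointer jumping
\cite{NW93} on a tree \cite{MNSW98,KNTZ01}. Tree pointer jumping has been embedded before in the
median problem, a close relative of crossing \cite{CCM16,Sol11}. Our embedding can be viewed as a
closed form of the recursive one in \cite{BN17}. Removing a message by completing one coordinate to
an input that sends that message is the basic step of combinatorial round elimination, as in
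\cite{MNSW98}. Induction over dense rectangles is familiar from deterministic lower bounds, and
Viola \cite{Vio25} gives a particularly short example. The sharp randomized bounds for pointer
jumping use triangular discrimination \cite{Yeh20} or lifting techniques \cite{MYZ25}. Our
contribution is to observe that, after a single amplification, an induction in the deterministic
style also handles randomized protocols.

\section{Model and Preliminaries}

Alice and Bob have valuations $v_A$ and $v_B$, which are probability measures on $[0,1]$ with
bounded densities. All the densities constructed below are at most $2$. An allocation splits the
cake into a piece $X_A$ for Alice and a piece $X_B$ for Bob. It is \emph{connected} if both pieces
are intervals, \emph{$\epsilon$-equitable} if $|v_A(X_A)-v_B(X_B)|\le\epsilon$, and
\emph{$\epsilon$-perfect} if each player values each piece within $\epsilon$ of $1/2$.

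\begin{definition}
In a $[t,r]$-protocol the players alternately send $r$ messages from $\{0,1\}^t$, beginning with
Alice. The player whose turn comes next then computes the output from the messages and his or her
own input.
\end{definition}

Shorter messages can be padded, and an output that is determined by the messages alone is a special
case. Letting Bob begin, or letting both players speak in a round, can be simulated by at most
doubling the number of rounds. A randomized protocol may use public and private coins, and must be
correct with probability at least $2/3$ on every input. Any other constant above $1/2$ would only
change the constant $4000$.

We write $[k]=\{1,\ldots,k\}$. The \emph{density} of a subset of a finite set is the fraction of the
elements that it contains. The only outside result we use is Hoeffding's bound \cite{Hoe63}: given
$n$ independent events, each of probability at most $\alpha$, and any $\gamma>0$,
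\begin{equation}\label{eq:tail}
\Pr[\text{at least $(\alpha+\gamma)n$ of the events occur}]\le e^{-2\gamma^2n}.
\end{equation}

\section{Equitable and Perfect Cake Cutting}

\subsection{From Crossing to Fair Division}

We first reduce the crossing problem to the two fair division problems. These reductions are needed
only for Corollary~\ref{cor:cake}. The first is essentially the one in \cite{BN17}. The second
avoids the non-monotone crossing problem used there, at the harmless cost of taking $\epsilon$ of
order $m^{-3}$ instead of $m^{-2}$.

Given an instance $(x,y)$, let $f$ and $g$ be the step functions on $[0,1]$ that equal $x_i-x_{i-1}$
and $y_{i-1}-y_i$, respectively, between $(i-1)/m$ and $i/m$. Each takes values in $[0,m]$ and has
integral $1$. The function
\[
H(s)=-1+\int_0^s (f+g)
\]
is nondecreasing, and $H(i/m)=(x_i-y_i)/m$. Call $s\in[0,1]$ \emph{balanced} if $|H(s)|<1/m$. In
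that case $s>0$, and $i=\lceil ms\rceil$ satisfies $x_{i-1}-y_{i-1}<1$ and $x_i-y_i>-1$. Since these
differences are integers, $i$ is a solution. So it suffices to find a balanced point.

\begin{lemma}\label{lem:equitable}
For $\epsilon<1/(3m^2)$, the problem $\mc(m)$ reduces without communication to finding a connected
$\epsilon$-equitable allocation.
\end{lemma}

\begin{proof}
Alice puts density $f(s)/m$ at the point $(1+s)/3$, for $s\in[0,1]$, and spreads her remaining mass
$1-1/(3m)$ uniformly over the two outer thirds. Bob does the same with $g$. Let
$\Phi(c)=v_A([0,c])+v_B([0,c])-1$. Whoever receives the left piece, a cut at $c$ is
$\epsilon$-equitable exactly when $|\Phi(c)|\le\epsilon$.

The function $\Phi$ is nondecreasing, and $\Phi((1+s)/3)=H(s)/(3m)$. Since $H(0)=-1$ and $H(1)=1$,
an $\epsilon$-equitable cut $c$ lies in the middle third, and $s=3c-1$ satisfies
$|H(s)|\le3m\epsilon<1/m$.
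\end{proof}

\begin{lemma}\label{lem:perfect}
For $\epsilon<1/(16m^3)$, the problem $\mc(m)$ reduces without communication to finding an
$\epsilon$-perfect allocation with at most two cuts.
\end{lemma}

\begin{proof}
Let $\eta=1/(4m^2)$. For $s\in[0,1]$, Alice puts density $1-\eta f(s)$ at $s/2$ and $1+\eta f(s)$ at
$(1+s)/2$. Bob puts $1+\eta g(s)$ and $1-\eta g(s)$ at these two points. The signed measure
$\Delta=v_A-v_B$ has density at most $2\eta m$ in absolute value, and the interval
$I_s=[s/2,(1+s)/2]$ satisfies
\[
\Delta(I_s)=\frac\eta2\left(\int_0^s(f+g)-\int_s^1(f+g)\right)=\eta H(s).
\]
In an $\epsilon$-perfect allocation with at most two cuts, one of the pieces is an interval
$I=[a,b]$, and $|\Delta(I)|\le2\epsilon$. Alice's value for any interval is within $\eta/2$ of its
length, so the length of $I$ is within $\epsilon+\eta/2\le\eta$ of $1/2$. Take $s=\min(2a,1)$. One
of the intervals $I$ and $I_s$ contains the other, and their lengths differ by at most $\eta$. Hence
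$\eta|H(s)|\le2\epsilon+2\eta^2m$, that is, $|H(s)|\le8m^2\epsilon+1/(2m)<1/m$.
\end{proof}

Corollary~\ref{cor:cake} follows from these two lemmas and Theorem~\ref{thm:main}, by taking
$m=\Theta(\epsilon^{-1/3})$ and padding the messages to at least $\log m$ bits.

\subsection{The Round Complexity of the Crossing Problem}

We now prove Theorem~\ref{thm:main}. The hard inputs are described by sets of words. For a letter
$j$ and a set of words $p$, write $jp$ for the set obtained by putting $j$ in front of every word
of $p$.

\begin{definition}
Fix $k\ge1$. Define families $P_r$ and $Q_r$ of subsets of $[k]^r\times[2]$ by $P_0=\{\{1,2\}\}$,
$Q_0=\{\{1\},\{2\}\}$, and
\[
P_r=\{\,1q_1\cup\cdots\cup kq_k \;:\; q_1,\ldots,q_k\in Q_{r-1}\,\},\qquad
Q_r=\{\,jp' \;:\; j\in[k],\ p'\in P_{r-1}\,\}.
\]
In the problem $tree(k,r)$, Alice holds $p\in P_r$, Bob holds $q\in Q_r$, and they must find the
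word common to $p$ and $q$.
\end{definition}

Thus Alice holds $k$ smaller inputs, Bob points to one of them, and the roles are exchanged at the
next level. We identify $P_r$ with $(Q_{r-1})^k$ and $Q_r$ with $[k]\times P_{r-1}$. Number the
positions in a word starting from $1$. The following facts hold for $r=0$ and pass directly from
$r-1$ to $r$:
\begin{itemize}
\item any $p\in P_r$ and $q\in Q_r$ have exactly one word in common;
\item two distinct words of $p\in P_r$ first differ at an odd position, and two distinct words of
$q\in Q_r$ first differ at an even position.
\end{itemize}
The second fact lets us draw $p$ as an increasing curve and $q$ as a decreasing one.

\begin{lemma}\label{lem:embed}
If $2k^r\le m$, then $tree(k,r)$ reduces without communication to $\mc(m)$.
\end{lemma}

\begin{proof}
For a word $w\in[k]^r\times[2]$, let $\col(w)\in[m]$ be its rank in the lexicographic order. Let
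$\row(w)\in[m]$ be its rank in the lexicographic order that compares letters at even positions in
reverse. The two orders agree on $p$ and are opposite on $q$. The players set $x_0=y_m=0$,
$x_m=y_0=m$, and, for $0<i<m$,
\[
x_i=\max\{\row(w): w\in p,\ \col(w)\le i\},\qquad
y_i=\max\{\row(w): w\in q,\ \col(w)>i\},
\]
where $\max\emptyset=0$. This is an instance of $\mc(m)$. If the common word lies in column $z$ and
row $h$, then $x_i<h\le y_i$ for $i<z$, while $y_i<h\le x_i$ for $i\ge z$. So the only solution is
$z$, and it identifies the common word.
\end{proof}

The next lemma is the core of the proof. Note that the densities $1/4$ and $1/2$ stay the same at
every level of the induction.

\begin{lemma}\label{lem:core}
Let $k\ge32(t+3)$. Suppose that $A\subseteq P_r$ has density greater than $1/4$ and
$B\subseteq Q_r$ has density greater than $1/2$. Then every deterministic $[t,r]$-protocol for
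$tree(k,r)$ satisfies
\[
\Pr\bigl[(p,q)\in A\times B\text{ and the protocol errs on }(p,q)\bigr]\ \ge\ \delta_r:=2^{-7r-1},
\]
where $(p,q)$ is uniform in $P_r\times Q_r$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $A=P_0$ and $B=Q_0$. Alice answers without hearing from Bob,
so she is wrong on at least one of his two inputs.

Let $r\ge1$. Put $B_j=\{p'\in P_{r-1}: jp'\in B\}$, and let $J$ be the set of indices $j$ for which
$B_j$ has density greater than $1/4$. The density of $B$ is at most $|J|/k+1/4$, so $|J|>k/4$. For
$p\in P_r$ and $j\in J$, say that $p$ is \emph{good at $j$} if
\[
\Pr_{p'\in P_{r-1}}\bigl[p'\in B_j\text{ and the protocol errs on }(p,jp')\bigr]<\delta_{r-1},
\]
and \emph{bad at $j$} otherwise. For a first message $\tau\in\{0,1\}^t$ and $j\in J$, let
\[
S_{\tau,j}=\{\,q_j \;:\; \text{the input } (q_1,\ldots,q_k)\in P_r
\text{ sends $\tau$ and is good at $j$}\,\}\ \subseteq\ Q_{r-1}.
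\]

\emph{Each $S_{\tau,j}$ has density at most $1/2$.} For every $q'\in S_{\tau,j}$, fix an input
$p(q')$ that has $j$-th coordinate $q'$, sends $\tau$, and is good at $j$. Consider the following
protocol for $tree(k,r-1)$ on inputs $(p',q')$. The holder of $p'$ plays Bob with input $jp'$. The
holder of $q'$ plays Alice with input $p(q')$, or acts arbitrarily if $q'\notin S_{\tau,j}$. They
run the given protocol from the point where $\tau$ has been sent, and drop the first letter of its
output. This is a $[t,r-1]$-protocol in which the holder of $p'$ begins. Since every $p(q')$ is good
at $j$, the probability that $(p',q')\in B_j\times S_{\tau,j}$ and this protocol errs is less than
$\delta_{r-1}$. As $B_j$ has density greater than $1/4$, the claim follows from the induction
hypothesis.

\smallskip
\emph{Most inputs are bad at many indices.} Fix $\tau$, and let $p=(q_1,\ldots,q_k)$ be uniform over
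all of $P_r$. The events $q_j\in S_{\tau,j}$, for $j\in J$, are independent and have probability at
most $1/2$ each. If $p$ sends $\tau$ and is good at $3|J|/4$ or more indices, then at least that
many of these events occur. By \eqref{eq:tail}, this has probability at most
$e^{-|J|/8}\le2^{-t-3}$. Summing over the $2^t$ messages, all but a $1/8$ fraction of the inputs in
$P_r$ are bad at more than $|J|/4>k/16$ indices.

\smallskip
With probability at least $1/4-1/8$, then, $p$ lies in $A$ and is bad at more than $k/16$ indices.
Given such a $p$, Bob's input $q=jp'$ has one of these indices as its $j$ with probability at least
$1/16$. Given also such a $j$, with probability at least $\delta_{r-1}$ we have $q\in B$ and the
protocol errs. The product of the three bounds is $\delta_{r-1}/128=\delta_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=4000\,rt$, and suppose that $2k^r\le m$. By Lemma~\ref{lem:embed}, there is a randomized
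$[t,r]$-protocol for $tree(k,r)$ with error at most $1/3$. Run $108r$ independent copies in parallel
and output the most frequent answer. The correct answer is unique, so this fails only if at least
half of the copies err. By \eqref{eq:tail} with $\gamma=1/6$, that happens with probability at most
$e^{-6r}<2^{-8r}\le\delta_r$. By averaging, we can fix the coins to get a deterministic
$[108rt,r]$-protocol that errs on less than a $\delta_r$ fraction of $P_r\times Q_r$. Since
$k\ge32(108rt+3)$, this contradicts Lemma~\ref{lem:core} with $A=P_r$ and $B=Q_r$. Hence
$m<2(4000\,rt)^r$.

For the round bound, let $m\ge4$ and $t\ge\log m$. Zero rounds do not suffice, by
Lemmas~\ref{lem:embed} and~\ref{lem:core}, because $\delta_0>1/3$. If $r>t$, then already
$r>\log m$. Otherwise $m<2(4000\,t^2)^r$, which gives $r=\Omega(\log m/\log t)$.
\end{proof}

\section{Discussion}

If one wants only the bound $\Omega(\log m/\log t)$, the induction needs no tail bound at all. The
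inputs that send $\tau$ and are good at \emph{every} $j\in J$ lie in a product set of density at
most $2^{-|J|}$, so most inputs are bad at one index at least. Each round then loses a factor $8k$
instead of $128$, and $O(\log m)$ repetitions make up for the total loss.

In the other direction, $r$ rounds of $O(m^{1/r}\log m)$ bits suffice for $\mc(m)$. The speaker
names the current range of indices and sends $O(m^{1/r})$ evenly spaced entries from it, and the
listener narrows the range accordingly. The bound on $t$ in Theorem~\ref{thm:main} is therefore
tight up to a factor $O(r\log m)$. The factor $r$ comes entirely from the amplification step.

\begin{open}
Does every randomized $r$-round protocol for $\mc(m)$ need messages of $\Omega(m^{1/r})$ bits, with a
constant that does not depend on $r$?
\end{open}

\end{document}
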